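\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\vt}[1]{\boldsymbol{#1}}
\newcommand{\sca}[2]{\langle #1, #2 \rangle}
\newcommand{\bS}{\overline{\vt{S}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Hamiltonian structure and Liouville integrability of a discrete Yajima--Oikawa system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete multicomponent Yajima--Oikawa system of arXiv:1509.06996 is known to have a Lax pair and infinitely many conservation laws (arXiv:1804.10224). We prove that it is Hamiltonian and completely integrable in the sense of Liouville. A change of variables exposes an $Sp(2M)$ symmetry, where $M$ is the number of short waves. It also splits the Lax operator into a triangular factor carrying the Nelson--Regge bracket and a tridiagonal factor carrying the Volterra bracket. The known conserved quantities are in involution and generate commuting local flows, whose Lax pairs we give in closed form. For every $M$, every period $N\ge3$ and all quasi-periodic boundary phases, these quantities form a complete set of integrals on the phase space reduced by the internal symmetries.
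\end{abstract}

\tableofcontents

\newpage
\section{Introduction}

The resonant interaction of a long wave $L$ with a vector $\vt{S}$ of $M$ short waves is modelled by the Yajima--Oikawa system~\cite{YO,Ma,Mel}:
\begin{equation}
\ii \vt{S}_t=\vt{S}_{xx}+L\vt{S},\qquad L_t=2\sca{\vt{S}}{\Sigma\vt{S}^\ast}_x .
\label{YO}
\end{equation}
Here, $\sca{\cdot}{\cdot}$ is the bilinear scalar product and $\Sigma$ is a diagonal matrix of signs. Chen, Chen, Feng, Maruno and Ohta~\cite{CCFMO} discretized (\ref{YO}) in space by the bilinear method and found pfaffian soliton solutions; a $(2+1)$-dimensional version appears in~\cite{YuXu}. We study their lattice in the nonreduced form used by Tsuchida~\cite{T1}:
\begin{equation}
\left\{
\begin{aligned}
\ii \vt{S}_{n,t}&=v_n(\vt{S}_{n+1}+\vt{S}_{n-1})-c\vt{S}_n,\\
\ii \bS_{n,t}&=-v_n(\bS_{n+1}+\bS_{n-1})+c\bS_n,\\
v_{n,t}&=v_n(g_n-g_{n-1}),
\end{aligned}
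\right.
\label{dYO}
\end{equation}
where $c$ is a constant and
\[
g_n:=\tfrac12\left(\sca{\vt{S}_{n+1}}{\bS_n}+\sca{\vt{S}_n}{\bS_{n+1}}\right).
\]
The physical case is $\bS_n=\Sigma\vt{S}_n^\ast$, with $v_n>0$ and $c$ real.

Tsuchida~\cite{T1} showed that (\ref{dYO}) is an isospectral deformation of the linear problem
\begin{equation}
\left\{
\begin{aligned}
&v_n(\psi_{n+1}+\psi_{n-1})=\lambda\psi_n-\sca{\vt{S}_n}{\vt{\phi}_n}-\sca{\vt{\chi}_n}{\bS_n},\\
&\vt{\phi}_{n+1}-\vt{\phi}_n=\tfrac{\ii}{2}\bS_n(\psi_{n+1}+\psi_{n-1}),\\
&\vt{\chi}_{n+1}+\vt{\chi}_n=\tfrac{\ii}{2}\vt{S}_n(\psi_{n+1}+\psi_{n-1}).
\end{aligned}
\right.
\label{spec}
\end{equation}
From it he obtained an infinite sequence of conservation laws and one higher flow. No Poisson bracket is given there, so it remained open whether the conserved quantities are in involution and whether there are enough of them. In a later paper~\cite{T2} he introduced a different discretization of (\ref{YO}) and counted a simple Hamiltonian structure among its advantages. We know of no earlier Hamiltonian formulation of (\ref{dYO}), even for $M=1$.

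Our aim is to answer both questions, for any number of components. In section~2, we find a Poisson bracket for which (\ref{dYO}) is Hamiltonian. In section~3, we prove that the conserved quantities of~\cite{T1} are in involution, and we construct the flows of all orders. In section~4, we prove the main result, Proposition~\ref{main}: under periodic or quasi-periodic boundary conditions, these quantities form a complete set of integrals. Section~5 contains concluding remarks.

Several ingredients come from other contexts. The coupling of lattice sites through a classical $r$-matrix follows Fock and Rosly~\cite{FR}, and related nonlocal brackets for nonabelian lattices appear in~\cite{CW}. On invariants, our bracket becomes the product of the quadratic Volterra bracket and the bracket on Stokes matrices studied by Nelson and Regge, Ugaglia and Bondal~\cite{NR,Ug,Bo}. An affine version of the latter is due to Chekhov and Mazzocco~\cite{CM}. Lax matrices written as products of factors with quadratic brackets were used systematically by Suris~\cite{Su}. Our count of integrals relies on the theorem of Mishchenko and Fomenko~\cite{MF}.

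\section{Hamiltonian structure}

We equip $V:=\mathbb{C}^M\oplus\mathbb{C}^M$ with the symplectic form
\[
\omega\bigl((\vt{p},\vt{q}),(\vt{p}',\vt{q}')\bigr):=\tfrac{\ii}{2}\left(\sca{\vt{p}'}{\vt{q}}-\sca{\vt{p}}{\vt{q}'}\right).
\]
Assuming $v_n\neq0$, we write $v_n=w_n^2$ and set
\[
b_n:=\frac{1}{w_n}\left(\ii^{-n}\mathrm{e}^{-\ii ct}\vt{S}_n,\ \ii^{n}\mathrm{e}^{\ii ct}\bS_n\right),\qquad
s_n:=w_nw_{n+1},\qquad G_{nm}:=\omega(b_n,b_m).
\]
The factor $\ii^n$ already occurs in the soliton formulas of~\cite{CCFMO}. In the original variables,
\begin{equation}
w_nw_mG_{nm}=\frac{\ii^{\,n-m+1}}{2}\left[\sca{\vt{S}_m}{\bS_n}-(-1)^{m-n}\sca{\vt{S}_n}{\bS_m}\right].
\label{Gorig}
\end{equation}
In particular $g_n=s_nG_{n,n+1}$, and (\ref{dYO}) becomes
\begin{equation}
\left\{
\begin{aligned}
b_{n,t}&=s_nb_{n+1}-s_{n-1}b_{n-1}-\tfrac12(g_n-g_{n-1})b_n,\\
v_{n,t}&=v_n(g_n-g_{n-1}).
\end{aligned}
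\right.
\label{bv}
\end{equation}
This system is invariant under the whole group $Sp(V)$. In the physical case, $b_n$ lies in the real form $\vt{q}=\Sigma\vt{p}^\ast$ of $V$, on which $\omega$ is real. Real symplectic spaces of equal dimension are isomorphic, so the signature of $\Sigma$ plays no role.

Define $\Omega\in\Lambda^2V$ by $(\mathrm{id}\otimes\omega(\cdot,\eta))\Omega=\eta$ for all $\eta\in V$. Define an operator $K$ on $V\otimes V$ by
\[
K(x\otimes y):=y\otimes x+\omega(x,y)\,\Omega .
\]
Contracting its second factor with $\omega(\cdot,\eta)$ gives the map $x\mapsto\omega(x,\eta)y+\omega(x,y)\eta$, which belongs to $\mathfrak{sp}(V)$. Since $K$ is also symmetric and invariant, it is a Casimir tensor of $\mathfrak{sp}(V)$. Let $r\in\Lambda^2\mathfrak{sp}(V)$ be the standard $r$-matrix, normalized so that $r+K$ solves the classical Yang--Baxter equation~\cite{CP}. In the physical case $r$ can be chosen real, because $\mathfrak{sp}(2M,\mathbb{R})$ is split.

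\begin{proposition}
\label{ham}
With $\sgn0=0$, the formulas
\begin{equation}
\left\{
\begin{aligned}
&\{v_n,v_m\}=2(-1)^{m-n+1}\sgn(m-n)\,v_nv_m,\qquad \{v_n,b_m\}=0,\\
&\{b_n\overset{\otimes}{,}\,b_m\}=\delta_{nm}\Omega+\tfrac12\left[\sgn(m-n)K+r\right]b_n\otimes b_m
\end{aligned}
\right.
\label{PB}
\end{equation}
define a Poisson bracket. The system $(\ref{bv})$ is Hamiltonian with respect to it: $f_t=\{f,H_1\}$ with $H_1=\sum_ng_n$.
\end{proposition}

Skew-symmetry is clear, and the bracket of the $\log v_n$ is constant. It therefore suffices to check the Jacobi identity for $b_{n_1},b_{n_2},b_{n_3}$, placed in three tensor factors. Put $\sigma_{ij}=\sgn(n_j-n_i)$ and $\rho_{ij}=\frac12(\sigma_{ij}K_{ij}+r_{ij})$, so that $\rho_{ji}=-\rho_{ij}$.

The linear part of the Jacobi sum consists of $\delta_{n_1n_3}(\rho_{12}+\rho_{32})\Omega_{13}b_{n_2}$ and its cyclic permutations. Each term vanishes because $\Omega$ is invariant. The cubic part is
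\[
\left([\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}]\right)b_{n_1}\otimes b_{n_2}\otimes b_{n_3}.
\]
The invariance of $K$ cancels the terms that mix $K$ and $r$. It also gives $[K_{12},K_{13}]=-[K_{12},K_{23}]=[K_{13},K_{23}]$. By the Yang--Baxter equation, the operator in parentheses is therefore
\[
\tfrac14\left(\sigma_{12}\sigma_{13}-\sigma_{12}\sigma_{23}+\sigma_{13}\sigma_{23}-1\right)[K_{12},K_{13}].
\]
The scalar factor is zero unless $n_1=n_2=n_3$. In that case the commutator annihilates $b\otimes b\otimes b$, because $K(b\otimes b)=b\otimes b$. This proves the Jacobi identity.

The $r$-term drops out of any bracket with an $Sp(V)$-invariant function. Hence (\ref{PB}) gives
\begin{align}
\{b_n,G_{kl}\}&=\delta_{nk}b_l-\delta_{nl}b_k+\tfrac12\left[\sgn(k-n)-\sgn(l-n)\right](G_{nl}b_k+G_{nk}b_l),
\label{bG}\\
\{v_n,s_m\}&=(\delta_{mn}-\delta_{m,n-1})\,v_ns_m .
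\label{vs}
\end{align}
In particular,
\[
\{b_n,G_{n,n+1}\}=b_{n+1}-\tfrac12G_{n,n+1}b_n,\qquad
\{b_n,G_{n-1,n}\}=-b_{n-1}+\tfrac12G_{n-1,n}b_n,
\]
and $b_n$ commutes with every other $G_{m,m+1}$. Summing over $m$ with the weights $s_m$, and using (\ref{vs}), we obtain (\ref{bv}). \qed

\medskip
Although (\ref{PB}) is nonlocal, (\ref{bG}) vanishes when $n$ lies outside the interval between $k$ and $l$. Thus, a local function of the $s_n$ and $G_{nm}$ moves only finitely many sites. These variables are closed under the bracket. The $s_n$ obey the Volterra bracket $\{s_n,s_{n+1}\}=\frac12s_ns_{n+1}$ and commute with the $G_{kl}$. The latter obey the Nelson--Regge bracket; for example, $\{G_{kl},G_{lm}\}=G_{km}-\frac12G_{kl}G_{lm}$ for $k<l<m$.

\section{Conservation laws and commuting flows}

We introduce two matrices indexed by $\mathbb{Z}\times\mathbb{Z}$. The matrix $A$ is lower triangular and $D$ is skew-symmetric and tridiagonal, with
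\[
A_{nn}=1,\qquad A_{nm}=G_{mn}\quad(n>m),\qquad D_{n,n+1}=-D_{n+1,n}=s_n .
\]
Thus $G=A^T-A$. We set
\[
\mathcal{L}:=AD,\qquad \widetilde{\mathcal{L}}:=DA,\qquad
H_0:=\sum_n\log s_n,\qquad H_k:=\frac1k\Tr\mathcal{L}^k\quad(k\ge1).
\]
On the infinite lattice, $\Tr$ is the formal sum of the diagonal entries modulo total differences, so it is cyclic. Since $\mathcal{L}_{nn}=g_{n-1}$, this $H_1$ is the Hamiltonian of Proposition~\ref{ham}. By (\ref{vs}), $H_0=\sum_n\log v_n$ generates the zero flow.

For a matrix $X$, we write $X_+$ (resp.\ $X_-$) for its strictly upper (resp.\ lower) triangular part plus half its diagonal.

\begin{proposition}
\label{inv}
The Hamiltonian flow of $H_k$ is
\begin{equation}
b_{n,t_k}=\sum_m(B_k)_{nm}b_m,\qquad v_{n,t_k}=v_n(f_n-f_{n-1}),
\label{flows}
\end{equation}
where
\[
B_k=(\mathcal{L}^k)_+-\bigl[(\widetilde{\mathcal{L}}^k)_+\bigr]^T,\qquad
f_n=s_n\left[(\mathcal{L}^{k-1}A)_{n+1,n}-(\mathcal{L}^{k-1}A)_{n,n+1}\right].
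\]
It satisfies the Lax equation $\mathcal{L}_{t_k}=[B_k,\mathcal{L}]$. All the $H_k$ are in involution, and all the flows $(\ref{flows})$ commute.
\end{proposition}

To prove this, put $Y=D\mathcal{L}^{k-1}$ and $Z=\mathcal{L}^{k-1}A$. Then $\mathrm{d}H_k=\Tr(Y\mathrm{d}A)+\Tr(Z\mathrm{d}D)$, and
\[
X:=\mathcal{L}^k=AY=ZD,\qquad \widetilde X:=\widetilde{\mathcal{L}}^k=YA=DZ .
\]
Hence $f_n=s_n\,\partial H_k/\partial s_n$, and (\ref{vs}) gives the equation for $v_n$.

Let $Y_>$ be the strictly upper triangular part of $Y$, and let $W=Y_>-Y_>^T$. Then $\partial H_k/\partial G_{ml}=W_{ml}$ for $m<l$. By (\ref{bG}), the $b_n$ evolve linearly with the matrix
\[
B=W-\tfrac12\left[(GW)_+-(GW)_-\right]+\tfrac12(G_+-G_-)W .
\]
Using $G=A^T-A$ and $2+G_+-G_-=A+A^T$, we find
\[
B=(AW)_++(A^TW)_-=(AY_>)_+-\left[(Y_>A)_+\right]^T .
\]
We may replace $Y_>$ by $Y$ in the last expression. Indeed, the strictly lower part of $Y$ does not contribute, and the two contributions of its diagonal cancel. Thus $B=B_k$, which proves (\ref{flows}).

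We next show that
\begin{equation}
A_{t_k}=BA+AB^T,\qquad D_{t_k}=-B^TD-DB,
\label{cong}
\end{equation}
from which the Lax equation follows at once. We have $G_{t_k}=BG+GB^T$, and $A_{t_k}$ is determined by being strictly lower triangular with $A_{t_k}^T-A_{t_k}=G_{t_k}$. So it is enough to check that $BA+AB^T$ is strictly lower triangular. Because $XA=A\widetilde X$,
\[
BA+AB^T=\bigl(A\widetilde X_--X_-A\bigr)+\bigl(A(X_+)^T-(\widetilde X_+)^TA\bigr).
\]
Both summands are lower triangular, and their diagonals are opposite, as required.

For the second equation in (\ref{cong}), we use $\widetilde XD=DX$ to write
\[
-B^TD-DB=\Theta-\Theta^T,\qquad \Theta:=\widetilde X_+D-DX_+=DX_--\widetilde X_-D .
\]
The two expressions for $\Theta$ show that it is tridiagonal, with
\[
\Theta_{n+1,n}=\tfrac12s_n\bigl(X_{nn}-\widetilde X_{n+1,n+1}\bigr),\qquad
\Theta_{n,n+1}=\tfrac12s_n\bigl(X_{n+1,n+1}-\widetilde X_{nn}\bigr).
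\]
Moreover, $X_{nn}+\widetilde X_{nn}=(ZD+DZ)_{nn}=f_n+f_{n-1}$. Therefore,
\[
(\Theta-\Theta^T)_{n,n+1}=\tfrac12s_n(f_{n+1}-f_{n-1})=s_{n,t_k},
\]
which proves (\ref{cong}).

Finally, $\{H_j,H_k\}=\frac1j\Tr[B_k,\mathcal{L}^j]=0$. By the Jacobi identity, the commutator of two flows is generated by this bracket, so it vanishes. All the sums involved are finite, by the locality noted at the end of section~2. \qed

\medskip
For example,
\[
H_2=\sum_n\left(-s_n^2+s_ns_{n+1}G_{n,n+2}+\tfrac12g_n^2\right)
\]
generates the higher flow found in~\cite{T1}, whose time variable is $\tau=-t_2$.

The conserved densities of~\cite{T1} are $\log v_n$ and the coefficients of $\log F_n$, where $F_n$ is defined as follows. One takes the formal solution of (\ref{spec}) for which
\[
\frac{\psi_n}{\psi_{n-1}}=\frac{v_nF_n}{\lambda},\qquad F_n=1+O(1/\lambda),
\]
and for which $F_n$, $\vt{\phi}_n/\psi_{n-1}$ and $\vt{\chi}_n/\psi_{n-1}$ are power series in $1/\lambda$.

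\begin{proposition}
\label{same}
We have $\sum_n\log F_n=\sum_{k\ge1}(\ii\lambda)^{-k}H_k$. Thus, up to constant factors, the $H_k$ are the conserved quantities generated recursively in~\cite{T1}.
\end{proposition}

Since $\psi_j/\psi_n=O(\lambda^{n-j})$, the last two equations of (\ref{spec}) can be summed over $j\ge n$:
\[
\vt{\phi}_n=-\frac{\ii}{2}\sum_{j\ge n}\bS_j(\psi_{j+1}+\psi_{j-1}),\qquad
\vt{\chi}_n=\frac{\ii}{2}\sum_{j\ge n}(-1)^{j-n}\vt{S}_j(\psi_{j+1}+\psi_{j-1}).
\]
Put $\psi_n=\ii^nw_nx_n$. By (\ref{Gorig}), the first equation of (\ref{spec}) becomes $A^TDx=-\ii\lambda x$. In other words, $\mathcal{M}x=0$ with $\mathcal{M}:=1-\widetilde{\mathcal{L}}^T/(\ii\lambda)$.

Let $\mathcal{N}$ be the lower triangular matrix with entries $x_n/x_m$ for $n\ge m$. The matrix $\mathcal{M}$ has only one nonzero diagonal below the main one, so $\mathcal{M}x=0$ implies that $\mathcal{M}\mathcal{N}$ is upper triangular, with
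\[
(\mathcal{M}\mathcal{N})_{nn}=-\mathcal{M}_{n,n-1}\frac{x_{n-1}}{x_n}=\frac{s_{n-1}}{\ii\lambda}\,\frac{x_{n-1}}{x_n}=\frac1{F_n}.
\]
Both $\mathcal{M}$ and $\mathcal{N}$ have the form $1+O(1/\lambda)$, and $\Tr\log\mathcal{N}=0$. Hence $\Tr\log\mathcal{M}=-\sum_n\log F_n$, which is the assertion. \qed

\section{Liouville integrability}

We now fix a period $N\ge3$ and real phases $\theta_1,\dots,\theta_M$, and impose
\begin{equation}
v_{n+N}=v_n,\qquad S^{(j)}_{n+N}=\mathrm{e}^{\ii\theta_j}S^{(j)}_n,\qquad
\overline{S}^{(j)}_{n+N}=\mathrm{e}^{-\ii\theta_j}\overline{S}^{(j)}_n .
\label{bc}
\end{equation}
We take $w_n$ periodic as well. Then $b_{n+N}=\Gamma b_n$, where $\Gamma\in Sp(V)$ is diagonal with eigenvalues $(\ii^{-N}\mathrm{e}^{\ii\theta_j})^{\pm1}$. Sums over $n$ now run over one period.

\subsection{The reduced phase space}

Let $\mathcal{X}$ be the variety whose coordinate ring is generated by the functions $s_n^{\pm1}$ and $G_{nm}$ on the sequences satisfying (\ref{bc}). By classical invariant theory, $\mathcal{X}$ is the quotient of the phase space by its internal symmetries. These are the centralizer of $\Gamma$ in $Sp(V)$ and the rescalings of the $w_n$ that fix every $s_n$.

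The bracket descends to $\mathcal{X}$ as follows. Let $F$ be a polynomial in $s_n^{\pm1}$ and $G_{nm}$. Its Hamiltonian vector field moves finitely many sites, so the sum $\partial_F$ of its translates by multiples of $N$ is well defined. This sum commutes with $Sp(V)$ and with the shift by $N$, so it preserves (\ref{bc}). On sequences satisfying (\ref{bc}), the expression $\{F',F\}:=\partial_FF'$ is skew-symmetric. It depends only on the restriction of $F'$ to such sequences, and hence only on the restriction of $F$. The Jacobi identity follows by summing that of Proposition~\ref{ham} over translates. The flows of the $H_k$ are the restrictions of (\ref{flows}).

Let $\Pi_\zeta$ be the spectral projector of $\Gamma$ for the eigenvalue $\zeta$, and let $d_\zeta$ be its rank. Put $\ell=\lfloor(N-1)/2\rfloor$. Our main result can now be stated.

\begin{proposition}
\label{main}
For all $M\ge1$, $N\ge3$ and $\theta_1,\dots,\theta_M$, the system $(\ref{dYO})$ is Liouville integrable on $\mathcal{X}$. That is, the integrals $H_0,H_1,H_2,\dots$ are in involution, and the number of functionally independent ones is
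\[
\nu=\dim\mathcal{X}-\tfrac12\,\mathrm{rank}\,\{\cdot,\cdot\},
\]
where the rank is taken at a generic point. If all $d_\zeta\le N$, then the dimension, the rank and $\nu$ are the column sums of the following table. The first row is counted once, and there is one further row for each set $\{\zeta,\zeta^{-1}\}$ of eigenvalues of $\Gamma$, with $d=d_\zeta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{dimension} & \text{rank} & \text{integrals}\\ \hline
s_n & 2\ell+1 & 2\ell & \ell+1\\
\zeta\ne\pm1 & 2Nd-d^2 & 2Nd-d^2-d & Nd-\frac12d(d-1)\\
\zeta=\pm1 & Nd-\frac12d(d+1) & Nd-\frac12d^2-d & \frac12Nd-\frac14d^2
\end{array}
\]
\end{proposition}

The physical configurations are Zariski dense in the complex phase space, so the same counts hold for them.

Involution was proved in Proposition~\ref{inv}. To find the dimension, we introduce the $N\times N$ matrices
\[
C^\zeta_{nm}:=\omega(\Pi_{1/\zeta}b_m,\Pi_\zeta b_n),\qquad 1\le n,m\le N .
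\]
Since $G_{m-jN,n}=\sum_\zeta\zeta^jC^\zeta_{nm}$ for all $j$, these matrices and the $G_{nm}$ determine each other linearly. For $\zeta\ne\pm1$, the matrix $C^\zeta=-(C^{1/\zeta})^T$ is an arbitrary matrix of rank at most $d_\zeta$. For $\zeta=\pm1$, it is an arbitrary skew-symmetric matrix of rank at most $d_\zeta$, and $d_\zeta$ is even.

If $d_\zeta>N$, we can therefore lower $d_\zeta$ to $N$, or to $2\lfloor N/2\rfloor$ when $\zeta=\pm1$. This changes neither $\mathcal{X}$, nor its bracket, nor the $H_k$. We assume $d_\zeta\le N$ from now on.

The $s_n$ are independent for odd $N$. For even $N$, they satisfy the single relation $\prod_js_{2j}=\prod_js_{2j+1}$. Together with the dimensions of the varieties of matrices just described, this gives the first column of the table.

The Volterra bracket has rank $2\ell$, and the relation for even $N$ fixes one of its Casimir functions. The bracket of the $C^\zeta$ is the sum of a linear and a quadratic part. The linear part comes from the canonical term $\delta_{nm}\Omega$ in (\ref{PB}), and it is the product of the Lie--Poisson brackets of $\mathfrak{gl}(N)$ for $\zeta\neq\pm1$ and $\mathfrak{so}(N)$ for $\zeta=\pm1$. Its rank is the dimension of the orbit of a generic matrix of rank $d$, which is the entry in the second column. The linear part dominates for small $b_n$, so the generic rank on $\mathcal{X}$ is at least the sum of the second column.

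In each row, the third entry is the first minus half the second. A family in involution has at most $\dim\mathcal{X}-\frac12\mathrm{rank}$ independent members. \emph{It therefore suffices to find as many independent integrals as the third column prescribes}; both inequalities are then equalities. We do this in the next two subsections.

\subsection{The spectral curve}

To an $N$-periodic matrix $X$ we associate the $N\times N$ matrix with entries $X(z)_{nm}=\sum_jX_{n,m+jN}z^j$. This operation respects products. Summing a geometric series for $|z|>1$, we get
\begin{equation}
A(z)=A^0+\sum_\zeta\frac{\zeta\,C^\zeta}{z-\zeta},\qquad A^0:=(A_{nm})_{1\le n,m\le N}.
\label{Az}
\end{equation}
We set
\[
R(\lambda,z):=\det\bigl(\lambda-A(z)D(z)\bigr),\qquad I_0:=\prod_ns_n=\mathrm{e}^{H_0}.
\]

\begin{proposition}
\label{curve}
At every point of the phase space, the differentials of the functions $R(\lambda,z)$ lie in the span of $\mathrm{d}H_0,\mathrm{d}H_1,\mathrm{d}H_2,\dots$.
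\end{proposition}

We have $\mathcal{L}_{n,n+1}=s_n$ and $\mathcal{L}_{nm}=0$ for $m>n+1$. Hence $R=-I_0z+O(1)$ as $z\to\infty$. For large $\lambda$, the ratio $R/\lambda^N$ is close to $1$ on the circle $|z|=2$. By the argument principle, $R$ has exactly one zero $z(\lambda)$ outside this circle, and
\[
\frac{R(\lambda,z)}{\lambda^N}=\frac{I_0z(\lambda)}{\lambda^N}\left(1-\frac{z}{z(\lambda)}\right)h(z),
\]
where $h$ is holomorphic and nonzero for $|z|\ge2$, with $h(\infty)=1$. Averaging the logarithm over the circle, we obtain
\begin{equation}
z(\lambda)=\frac{\lambda^N}{I_0}\exp\Bigl(-\sum_{k\ge1}\lambda^{-k}H_k\Bigr).
\label{zl}
\end{equation}

Suppose that a tangent vector $\delta$ annihilates all the $H_k$. Then $\delta z(\lambda)=0$, and so $(\delta R)(\lambda,z(\lambda))=0$. For large $z$, the equation $z(\lambda)=z$ has $N$ distinct solutions $\lambda$, whereas $\delta R$ has degree less than $N$ in $\lambda$. Thus $\delta R$ vanishes for large $z$. Being rational in $z$, it vanishes identically. \qed

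\subsection{Independence of the integrals}

By Proposition~\ref{curve}, we may use $I_0$ and any values of $R$ as integrals.

\paragraph{Step 1: the long wave.}
Expanding the determinant gives
\begin{equation}
\det(\lambda-D(z))=\lambda^N+\sum_{k=1}^{\ell}I_k\lambda^{N-2k}+\beta(z)I_0 ,
\label{volt}
\end{equation}
where $\beta(z)=2-z-z^{-1}$ for even $N$ and $\beta(z)=z^{-1}-z$ for odd $N$. Here, $I_k$ is the sum of the products $s_{n_1}^2\cdots s_{n_k}^2$ over all sets of $k$ indices that are pairwise nonadjacent modulo $N$.

The functions $I_0,\dots,I_\ell$ are independent polynomials in the $v_n$. Indeed, $I_0=\prod_nv_n$ vanishes on the hyperplane $v_N=0$, where $s_1^2,\dots,s_{N-2}^2$ are independent variables. If we further set $s_2^2=s_4^2=\dots=0$, then $I_1,\dots,I_\ell$ become the elementary symmetric polynomials in $s_1^2,s_3^2,\dots,s_{2\ell-1}^2$.

We fix generic positive values of the $w_n$. By (\ref{volt}), the nonzero eigenvalues of each $D(\zeta)$ are then simple. The kernel of $D(\zeta)$ has dimension
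\[
n_0=\#\{\sigma=\pm1:\ \sigma^N=\zeta\}\in\{0,1,2\},
\]
and it is spanned by the vectors $(\sigma^n/w_n)_n$. If $n_0>0$, then $\zeta=\pm1$ and $D(\zeta)$ is real and skew-symmetric. Put $N'=N-n_0$, and let $E$ be the inverse of $D(\zeta)$ on its range. Let $C'$ be the compression of $C=C^\zeta$ to this range along the kernel.

\paragraph{Step 2: three limits.}
We replace $b_n$ by $\sqrt\varepsilon\,b_n$, so that $G$ becomes $\varepsilon G$, and let $\varepsilon\to0$.
\begin{enumerate}
\item[(i)] For fixed $\lambda$ and $z$, the function $R$ tends to (\ref{volt}).

\item[(ii)] For fixed $\lambda$ and $z=\zeta(1+\varepsilon y)$, (\ref{Az}) gives $A(z)\to1+C/y$. Hence $R$ tends to $\det(\lambda-(1+C/y)D(\zeta))$. Up to a factor independent of the $b_n$, this is
\[
\Xi(y,\mu):=\det(y+C'-\mu E),\qquad \mu=\lambda y .
\]

\item[(iii)] If $n_0>0$, we also take $z=\zeta(1+\varepsilon y)$ and $\lambda=\varepsilon\mu$. The Fourier expansion
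\[
\left(D(z)^{-1}\right)_{nm}=\frac{1}{Nw_nw_m}\sum_{\kappa^N=z}\frac{\kappa^{n-m}}{\kappa-\kappa^{-1}}
\]
shows that $\varepsilon D(z)^{-1}\to E_0/y$, where
\[
(E_0)_{nm}=\frac{1}{2w_nw_m}\sum_{\sigma=\pm1,\ \sigma^N=\zeta}\sigma^{n-m+1}.
\]
Hence $R/\det D(z)$ tends to a nonzero multiple of
\[
\Xi_0(y,\mu):=\det(y+C-\mu E_0).
\]
Note that $\det D(z)=(-1)^N\beta(z)I_0$ is itself an integral.
\end{enumerate}

In each case the function is holomorphic in $\varepsilon$ at $\varepsilon=0$. So, if finitely many values of the limits have independent differentials at some point, the corresponding integrals are independent for small $\varepsilon\neq0$.

The limit (i) depends only on the $w_n$ and supplies $\ell+1$ independent functions. For different sets $\{\zeta,\zeta^{-1}\}$, the limits (ii) and (iii) involve disjoint groups of components of the $b_n$. The Jacobian matrix is therefore block triangular. It remains to show, for fixed $w_n$ and $\zeta$, that the coefficients of $\Xi$ and $\Xi_0$ include the number of independent functions given in the table. We assume $d=d_\zeta\le N'$ until Step~5.

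\paragraph{Step 3: the nonzero modes.}
In an eigenbasis, $E=\diag(e_j)$ with distinct nonzero $e_j$. The matrix $C'$ has entries $P_jQ_k$, where the $Q_k$ are vectors and the $P_j$ are covectors of the $d$-dimensional space $\Pi_{1/\zeta}V$.

For $\zeta\ne\pm1$, all the $P_j$ and $Q_j$ are free variables. For $\zeta=\pm1$, we use the indices $\pm1,\dots,\pm N'/2$ with $e_{-j}=-e_j$, and normalize the eigenvectors to have scalar products $\delta_{j,-k}$. Then the $Q_j$ are free and $P_j=\omega(\cdot,Q_{-j})$. In both cases,
\begin{equation}
\Xi(y,\mu)=\prod_j(y-\mu e_j)\,\det\Bigl(1+\sum_j\frac{Q_jP_j}{y-\mu e_j}\Bigr).
\label{dual}
\end{equation}
This is the determinant identity behind the duality of~\cite{AHH}. Completeness of such families on nonregular orbits is studied in general in~\cite{PY}; we give a direct argument for our case.

Choose a set $J$ of $d$ indices, with $J=-J$ if $\zeta=\pm1$. Let $J'$ consist of all the remaining indices if $\zeta\neq\pm1$, and of the remaining positive indices if $\zeta=\pm1$. On the linear subspace
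\[
\mathcal{Y}:=\{P_k=0\ \text{for all}\ k\in J'\},
\]
we have $Q_jP_j=0$ for every $j\notin J$. Hence, on $\mathcal{Y}$,
\[
\Xi=\prod_{j\notin J}(y-\mu e_j)\,\det(y+C_J-\mu E_J).
\]
The block $C_J$ is an arbitrary element of $\mathfrak{g}=\mathfrak{gl}(d)$ or $\mathfrak{so}(d)$, respectively, and $E_J\in\mathfrak{g}$ is regular semisimple.

The Mishchenko--Fomenko theorem~\cite{MF} states the following for a reductive Lie algebra $\mathfrak{g}$ and a regular semisimple element $E_J$. As $p$ runs over the basic invariant polynomials, the coefficients of $p(C_J-\mu E_J)$ in $\mu$ include $\frac12(\dim\mathfrak{g}+\mathrm{rank}\,\mathfrak{g})$ independent functions of $C_J$. For $\mathfrak{so}(d)$, the characteristic polynomial contains the square of the pfaffian in place of the pfaffian, which does not affect this count. We thus obtain $\frac12d(d+1)$ or $\frac14d^2$ functions that are independent along $\mathcal{Y}$.

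For the directions transverse to $\mathcal{Y}$, take $k\in J'$ and put $y=\mu e_k$ in (\ref{dual}). Up to a nonzero constant and a power of $\mu$, the result is
\[
P_k\adj(\mu+\Lambda_k)\,Q_k,\qquad \Lambda_k:=\sum_{j\ne k}\frac{Q_jP_j}{e_k-e_j}.
\]
The $d$ coefficients of this polynomial vanish on $\mathcal{Y}$. At a point of $\mathcal{Y}$, their differentials span the components of $\mathrm{d}P_k$, provided that $Q_k$ is a cyclic vector for $\Lambda_k$.

This condition holds at a generic point of $\mathcal{Y}$. There, $\Lambda_k$ involves only the indices $j\in J$, so it is enough to make its spectrum simple. Take $P_jQ_{j'}=c_j\delta_{jj'}$ for $j,j'\in J$; the eigenvalues of $\Lambda_k$ are then $c_j/(e_k-e_j)$. They are distinct for generic $c_j$. This remains true under the constraint $c_{-j}=-c_j$ of the case $\zeta=\pm1$, because $e_k\ne0$.

Adding these $d\,|J'|$ functions, we have found
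\[
Nd-\tfrac12d(d-1)\quad(\zeta\ne\pm1),\qquad\quad \tfrac12N'd-\tfrac14d^2\quad(\zeta=\pm1)
\]
independent coefficients of $\Xi$. This is the required number when $n_0=0$.

\paragraph{Step 4: the zero modes.}
If $n_0>0$, we need $\frac12n_0d$ more functions. The matrix $E_0$ is real and symmetric, and its range is the kernel of $D(\zeta)$. It has one nonzero eigenvalue $e$ if $n_0=1$. If $n_0=2$, it is traceless and its nonzero eigenvalues are $\pm e$.

Let $\xi_a\in\Pi_\zeta V$, $1\le a\le n_0$, be the components of the sequence $\Pi_\zeta b_n$ along the corresponding orthonormal eigenvectors. The function $\Xi$ does not depend on them. With $\Lambda:=\sum_jQ_jP_j$, summed over the nonzero modes, a Schur complement gives
\[
\Xi_0=\det(y+C')\,\det\bigl(y+y\Phi(y)-\mu E_0\bigr),\qquad
\Phi_{ab}(y):=\omega\bigl((y+\Lambda)^{-1}\xi_b,\xi_a\bigr).
\]
The second determinant has size $n_0$. Its lowest nonconstant terms in the $\xi_a$ are
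\[
y\Phi_{11}\quad(n_0=1),\qquad
y^2(\Phi_{11}+\Phi_{22})+\mu ey(\Phi_{11}-\Phi_{22})\quad(n_0=2).
\]
They determine each $\Phi_{aa}(y)$.

The choice of $Q_j$ made in Step~3 shows that $\Lambda\in\mathfrak{sp}(d)$ generically has simple eigenvalues $\pm c_1,\dots,\pm c_{d/2}$. In a symplectic eigenbasis of $\Lambda$,
\[
\Phi_{aa}(y)=\sum_{j=1}^{d/2}\xi_a^{(j)}\xi_a^{(-j)}\left(\frac1{y+c_j}-\frac1{y-c_j}\right).
\]
The $\frac12n_0d$ products $\xi_a^{(j)}\xi_a^{(-j)}$ are independent. Hence, for small generic $\xi_a$, the coefficients of $\Xi_0$ include $\frac12n_0d$ functions that are independent in the $\xi_a$. Together with Step~3, this gives $\frac12Nd-\frac14d^2$ functions, as required.

\paragraph{Step 5: the remaining case.}
Because $d\le N$, and $d$ and $N'$ are even when $\zeta=\pm1$, the inequality $d>N'$ occurs only for $n_0=2$ and $d=N$. Then $C$ is an arbitrary skew-symmetric matrix, and we need $\frac14N^2$ functions. On the irreducible hypersurface $\mathrm{rank}\,C\le N-2$, Steps~3 and~4 with $d=N-2$ provide $\frac14N^2-1$ independent ones. The function $\det C=\Xi_0(0,0)$ vanishes on this hypersurface but not identically, so it is algebraically independent of them.

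This completes the proof of Proposition~\ref{main}. \qed

\subsection{Recovery of the original variables}

A solution on $\mathcal{X}$ and the initial data determine the solution of (\ref{dYO}) by quadratures and one limit. The $v_n$ are obtained by integrating $(\log v_n)_t=g_n-g_{n-1}$. Each component of $\Pi_\zeta b_n$, viewed as a vector $x\in\mathbb{C}^N$, solves $x_t=B_1(z)x$ with $z=\zeta$, and the matrix $B_1(z)$ is known from the solution on $\mathcal{X}$.

By (\ref{zl}), $\mathcal{L}(z)$ has simple spectrum for large $z$, and hence for all but finitely many $z$. Let $u(t)$ be one of its eigenvectors, found algebraically. The Lax equation implies $u_t-B_1(z)u=\gamma(t)u$ with a known scalar $\gamma$. Thus $u\exp(-\int\gamma\,\mathrm{d}t)$ solves $x_t=B_1(z)x$. The $N$ eigenvectors yield the fundamental matrix normalized to the identity at $t=0$. This matrix is holomorphic for $z\ne0$, because $B_1(z)$ is a Laurent polynomial. Its limit as $z\to\zeta$ gives $\Pi_\zeta b_n(t)$.

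\section{Concluding remarks}

We have given a Hamiltonian formulation of the discrete multicomponent Yajima--Oikawa system (\ref{dYO}) and used it to extend the integrability established in~\cite{T1} to complete integrability in the sense of Liouville. The conserved quantities of~\cite{T1} are in involution and generate the commuting hierarchy (\ref{flows}). No further integrals are needed on the reduced phase space, for any number of components, any period $N\ge3$ and any boundary phases. This includes strictly periodic fields, for which $\Gamma$ has highly degenerate eigenvalues.

The key step is the factorization $\mathcal{L}=AD$. The two factors depend on mutually commuting sets of variables, and the flows act on them by the dual congruences (\ref{cong}). The linear equation obeyed by $w_nb_n$ is also the first auxiliary equation of the Toda hierarchy of type~B~\cite{KZ}, in agreement with the BKP origin of the soliton solutions in~\cite{CCFMO}.

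Proposition~\ref{main} concerns generic points of $\mathcal{X}$. We make no claim about the compactness of the real level sets or about global existence in time. Whether (\ref{PB}) has a compatible second bracket is also left open.

\begin{thebibliography}{99}

\bibitem{YO} N.~Yajima and M.~Oikawa, Prog.\ Theor.\ Phys.\ {\bf 56} (1976) 1719.

\bibitem{Ma} Y.-C.~Ma, Wave Motion {\bf 3} (1981) 257.

\bibitem{Mel} V.~K.~Mel'nikov, Lett.\ Math.\ Phys.\ {\bf 7} (1983) 129.

\bibitem{CCFMO} J.~Chen, Y.~Chen, B.-F.~Feng, K.~Maruno and Y.~Ohta, {\em An integrable semi-discretization of the coupled Yajima--Oikawa system}, arXiv:1509.06996.

\bibitem{YuXu} G.-F.~Yu and Z.-W.~Xu, Phys.\ Rev.\ E {\bf 91} (2015) 062902.

\bibitem{T1} T.~Tsuchida, {\em Integrability of a discrete Yajima--Oikawa system}, arXiv:1804.10224.

\bibitem{T2} T.~Tsuchida, {\em On a new integrable generalization of the Toda lattice and a discrete Yajima--Oikawa system}, arXiv:1808.03261.

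\bibitem{FR} V.~V.~Fock and A.~A.~Rosly, {\em Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix}, Amer.\ Math.\ Soc.\ Transl.\ Ser.~2 {\bf 191} (1999) 67.

\bibitem{CW} M.~Casati and J.~P.~Wang, {\em Hamiltonian structures for integrable nonabelian difference equations}, arXiv:2101.06191.

\bibitem{NR} J.~E.~Nelson and T.~Regge, {\em Homotopy groups and $(2+1)$-dimensional quantum gravity}, Nucl.\ Phys.\ B {\bf 328} (1989) 190.

\bibitem{Ug} M.~Ugaglia, {\em On a Poisson structure on the space of Stokes matrices}, Int.\ Math.\ Res.\ Not.\ (1999) 473.

\bibitem{Bo} A.~Bondal, {\em A symplectic groupoid of triangular bilinear forms and the braid group}, Izv.\ Math.\ {\bf 68} (2004) 659.

\bibitem{CM} L.~Chekhov and M.~Mazzocco, {\em Isomonodromic deformations and twisted Yangians arising in Teichm\"uller theory}, Adv.\ Math.\ {\bf 226} (2011) 4731.

\bibitem{Su} Yu.~B.~Suris, {\em Nonlocal quadratic Poisson algebras, monodromy map, and Bogoyavlensky lattices}, arXiv:solv-int/9610001.

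\bibitem{MF} A.~S.~Mishchenko and A.~T.~Fomenko, {\em Euler equations on finite-dimensional Lie groups}, Math.\ USSR Izv.\ {\bf 12} (1978) 371.

\bibitem{CP} V.~Chari and A.~Pressley, {\em A Guide to Quantum Groups} (Cambridge University Press, 1994), Chapters 2 and 3.

\bibitem{AHH} M.~R.~Adams, J.~Harnad and J.~Hurtubise, {\em Dual moment maps into loop algebras}, Lett.\ Math.\ Phys.\ {\bf 20} (1990) 299.

\bibitem{PY} D.~I.~Panyushev and O.~S.~Yakimova, {\em Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties}, arXiv:1902.09221.

\bibitem{KZ} I.~Krichever and A.~Zabrodin, {\em Toda lattice with constraint of type B}, arXiv:2210.12534.

\end{thebibliography}

\end{document}
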